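\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Chordal Loewner families by repeated square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bauer's theorem that chordal Loewner families are parametrized by variance, that the chordal Loewner equation puts them in bijection with measurable families of probability measures on the line, and that they contain every univalent reciprocal Cauchy transform with mean zero and finite variance. The main step is to factor a univalent map into two univalent maps with prescribed variances. We do this by repeatedly solving a quadratic equation. The proof needs no Riemann mapping theorem, no kernel convergence, no approximation by slit domains, and no Loewner theory in the disk.
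\end{abstract}

\section{Introduction}

This paper concerns the correspondence between chordal Loewner families and measurable families of probability measures, and its application to univalent Cauchy transforms. Our purpose is to give it an elementary proof.

Consider the univalent self-maps $f$ of the upper half-plane for which $\Im(z)|f(z)-z|$ is bounded. They are the univalent reciprocal Cauchy transforms of probability measures with mean zero and finite variance, and they form a semigroup under composition. A chordal Loewner family is a maximal subordination chain in this semigroup. Bauer \cite{bauer} proved that each such family contains exactly one map of each variance $t\ge0$, and that with this parameter it solves the chordal Loewner equation for a unique measurable family of probability measures. He showed that, conversely, every measurable family drives a unique chordal Loewner family. It follows that a measure with mean zero and finite variance has a univalent Cauchy transform precisely when the equation generates it. We prove all of these statements in the same generality.

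The hard part is to show that a maximal chain skips no variance. In \cite{bauer} this is modeled on the radial theory of \cite{rosenblum.rovnyak}. One proves a half-plane kernel theorem, reduces to bounded omitted sets, approximates these by lemniscates, separates their boundaries, runs a Jordan arc along both, and takes the Riemann maps of the slit domains.

The semigroup had already been given a parametric representation by Goryainov and Ba \cite{goryainov.ba}; see the accounts in \cite{gumenyuk,schleissinger}. Later, Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{cdg} described the ranges of chordal chains by means of prime ends. Franz, Hasebe and Schlei{\ss}inger \cite{fhs} embedded univalent reciprocal Cauchy transforms in Loewner chains without any moment assumption, by passing to the disk and applying the general Loewner theory there. Hasebe, Hotta and Murayama \cite{hhm} extended the equation to chains that are only continuous in time.

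Our proof uses the rational maps
\[
	J(z)=z-\frac{\epsilon^2}{z-x},\qquad x\in\mathbb R,\ \epsilon>0.
\]
Such a map is one Euler step, of length $\epsilon^2$, for the Loewner equation driven by a point mass at $x$. It has degree two, and its only critical value in the upper half-plane is $x+2i\epsilon$. If a univalent $f$ omits this value, the quadratic formula gives a univalent $h$ with $f=J\circ h$, and the variance drops by exactly $\epsilon^2$. We can repeat this until the remaining factor is close to the identity. The maps $J$ are not univalent, but all their compositions are univalent above height $\epsilon$. So the defect disappears as $\epsilon\to0$.

Taking a square root at an omitted value is the device of Carath\'eodory and Koebe from the proof of the Riemann mapping theorem, see \cite[Chapter 8]{remmert}. That limits of compositions of maps with small variance are univalent appears, more generally, in the theorem on infinitesimal arrays in \cite{fhs}. We are not aware of an earlier use of the square root step to construct chordal Loewner families, and this is the contribution of the paper. Our treatment of the differential equation is a condensed form of the standard one \cite{bauer,goryainov.ba,rosenblum.rovnyak}.

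Section~\ref{S:prelim} contains the two classical facts on self-maps of the half-plane that we quote, and their first consequences. In Section~\ref{S:UCT} we state the characterization of univalent Cauchy transforms, Theorem~\ref{T:UCT}, and derive it from the later sections. Section~\ref{S:CLF} proves the factorization, Theorem~\ref{T:factor}, and the parametric representation, Theorem~\ref{T:representation}. The two directions of the correspondence are Theorems~\ref{T:equation} and~\ref{T:solve} in Section~\ref{S:CLE}.

\section{Preliminaries}\label{S:prelim}

Write $\mathbb H_a=\{z\in\mathbb C:\Im(z)>a\}$ and $\mathbb H=\mathbb H_0$. Convergence of analytic functions means locally uniform convergence on $\mathbb H$. The Cauchy transform of a finite nonnegative Borel measure $\rho$ on $\mathbb R$ is
\[
	G_\rho(z)=\int_{\mathbb R}\frac{\rho(dx)}{z-x},\qquad z\in\mathbb H.
\]
Its imaginary part is negative unless $\rho=0$, and
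\begin{equation}\label{E:bounds}
	|G_\rho(z)|\le\frac{\rho(\mathbb R)}{\Im(z)},\qquad
	|G_\rho(z)-G_\rho(w)|\le\frac{\rho(\mathbb R)\,|z-w|}{\Im(z)\Im(w)}.
\end{equation}
If $\Im(w(y))\ge y$ and $w(y)/(iy)\to1$ as $y\to\infty$, bounded convergence gives
\begin{equation}\label{E:mass}
	\lim_{y\to\infty}iy\,G_\rho(w(y))=\rho(\mathbb R).
\end{equation}
The transform determines the measure, by Stieltjes inversion: for continuous $\varphi$ with compact support,
\begin{equation}\label{E:stieltjes}
	\int_{\mathbb R}\varphi\,d\rho=-\frac1\pi\lim_{n\to\infty}
	\int_{\mathbb R}\varphi(x)\,\Im(G_\rho(x+i/n))\,dx.
\end{equation}

We quote two standard consequences of the Nevanlinna representation.

\begin{proposition}[Julia, Wolff; see {\cite[Chapter V]{bhatia}}]\label{P:julia}
	For every analytic $h:\mathbb H\to\mathbb H$ the limit $\lambda(h)=\lim_{y\to\infty}\Im(h(iy))/y$ exists in $[0,\infty)$, and $\Im(h(z))\ge\lambda(h)\Im(z)$ on $\mathbb H$.
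\end{proposition}

\begin{proposition}[{\cite[Proposition 2.2]{maassen}}]\label{P:maassen}
	Each of the following conditions on an analytic map $f:\mathbb H\to\mathbb H$ implies the other two.

	(i) $f=1/G_\mu$, where $\mu$ is a probability measure with mean zero and finite variance.

	(ii) $f(z)=z-G_\rho(z)$, where $\rho$ is a finite nonnegative measure.

	(iii) $\Im(z)|f(z)-z|$ is bounded on $\mathbb H$.

	\noindent In that case the variance of $\mu$, the mass of $\rho$, and the supremum in (iii) coincide.
\end{proposition}

Let $\mathfrak P$ be the class of these maps, and call the common value $v(f)$ the \emph{variance} of $f$. Let $\mathfrak R$ be the set of univalent members of $\mathfrak P$. By (ii) and \eqref{E:mass}, every $f\in\mathfrak P$ satisfies
\begin{equation}\label{E:variance}
	\Im(f(z))\ge\Im(z),\qquad v(f)=\lim_{y\to\infty}iy[iy-f(iy)].
\end{equation}
If $v(f)=0$, then $f$ is the identity. If $v(f)>0$, then $\Im(f(i))>1$.

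\begin{lemma}\label{L:basic}
	(i) If $g,h\in\mathfrak P$, then $g\circ h\in\mathfrak P$ and $v(g\circ h)=v(g)+v(h)$.

	(ii) If $h:\mathbb H\to\mathbb H$ is analytic, $\lambda(h)=1$, and $g,\,g\circ h\in\mathfrak P$, then $h\in\mathfrak P$.

	(iii) For $M<\infty$ the set $\{f\in\mathfrak P:v(f)\le M\}$ is compact. If $f_n\to f$ in this set and $f_n$ is univalent on $\mathbb H_{\epsilon_n}$, where $\epsilon_n\to0$, then $f\in\mathfrak R$.
\end{lemma}

\begin{proof}
	In both (i) and (ii) we have $\Im(h(z))\ge\Im(z)$, hence $|g(h(z))-h(z)|\le v(g)/\Im(z)$. So $h\in\mathfrak P$ if and only if $g\circ h\in\mathfrak P$. In that case, writing $g(z)=z-G_\rho(z)$, we get from \eqref{E:mass}
	\[
		iy[iy-g(h(iy))]=iy[iy-h(iy)]+iy\,G_\rho(h(iy))\to v(h)+v(g).
	\]
	For (iii) apply Montel's theorem, noting that the inequalities $\Im(f(z))\ge\Im(z)$ and $|f(z)-z|\le M/\Im(z)$ pass to limits. No member of $\mathfrak P$ is constant, so the last assertion follows from Hurwitz's theorem on each $\mathbb H_\epsilon$.
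\end{proof}

The variance is not continuous, because mass can escape to infinity. For example, $z-1/(z-n)$ has variance one and tends to the identity. We will therefore check that no variance is lost wherever this matters.

\section{Univalent Cauchy transforms}\label{S:UCT}

The following is \cite[Theorems 3.1 and 3.2]{bauer}. Its terms are defined in Sections~\ref{S:CLF} and~\ref{S:CLE}, which do not depend on it.

\begin{theorem}\label{T:UCT}
	Let $\mu$ be a probability measure on $\mathbb R$ with mean zero and variance $\sigma^2<\infty$, and let $F=1/G_\mu$. The following are equivalent.

	(i) $F$ is univalent on $\mathbb H$.

	(ii) $F=f(\sigma^2;\cdot)$ for some chordal Loewner family $\{f(t;\cdot)\}_{t\ge0}$.

	(iii) $F=f(\sigma^2;\cdot)$, where $f$ is the unique solution of
	\begin{equation}\label{E:CLE}
		\frac{\partial}{\partial t}f(t;z)=-\int_{\mathbb R}\frac{\mu_t(dx)}{z-x}
		\cdot\frac{\partial}{\partial z}f(t;z),\qquad f(0;z)=z,
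	\end{equation}
	for some measurable family $\{\mu_t\}_{t\ge0}$ of probability measures on $\mathbb R$.
\end{theorem}

\begin{proof}
	If (i) holds, then $F\in\mathfrak R$ and $v(F)=\sigma^2$, and Theorem~\ref{T:representation} applied to the chain $\{F\}$ gives (ii). Theorem~\ref{T:equation} shows that (ii) implies (iii). By Theorem~\ref{T:solve} the solution of \eqref{E:CLE} is unique and consists of univalent maps, so (iii) implies (i).
\end{proof}

For compactly supported $\mu$, Bauer also obtains criteria from a theorem of Hayman and from the Grunsky inequalities. They do not involve Loewner families, and we do not discuss them.

\section{Chordal Loewner families}\label{S:CLF}

For $f,g\in\mathfrak R$ write $f\prec g$ if $f=g\circ h$ with $h\in\mathfrak R$. Then $v(f)-v(g)=v(h)\ge0$, with equality only if $f=g$. Hence $\prec$ is a partial order, and $v$ is one-to-one on every \emph{chain}, that is, on every nonempty totally ordered subset of $\mathfrak R$. A \emph{chordal Loewner family} is a maximal chain. If $f\prec g$, then $|h(z)-z|\le v(h)/\Im(z)$ and the second bound in \eqref{E:bounds} give
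\begin{equation}\label{E:lipschitz}
	|f(z)-g(z)|\le\left(1+\frac{v(g)}{\Im(z)^2}\right)\frac{v(f)-v(g)}{\Im(z)}.
\end{equation}

For $x\in\mathbb R$ and $\epsilon>0$ put
\[
	J_{x,\epsilon}(z)=z-\frac{\epsilon^2}{z-x}.
\]
This map belongs to $\mathfrak P$ and has variance $\epsilon^2$. If $J_{x,\epsilon}(z)=J_{x,\epsilon}(w)$ and $z\neq w$, then $(z-x)(w-x)=-\epsilon^2$, which is impossible for $z,w\in\mathbb H_\epsilon$. Since $J_{x,\epsilon}$ also maps $\mathbb H_\epsilon$ into itself, \emph{any composition of such maps with the same $\epsilon$ is univalent on $\mathbb H_\epsilon$.}

\begin{lemma}\label{L:root}
	If $f\in\mathfrak R$ omits the value $x+2i\epsilon$, then $f=J_{x,\epsilon}\circ h$ for some $h\in\mathfrak R$.
\end{lemma}

\begin{proof}
	The function $(f-x)^2+4\epsilon^2$ has no zero in $\mathbb H$, so it has an analytic square root $q$. The functions $h_\pm=(f+x\pm q)/2$ satisfy
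	\[
		h_++h_-=f+x,\qquad (h_+-x)(h_--x)=-\epsilon^2,
	\]
	and therefore $J_{x,\epsilon}\circ h_\pm=f$. Both are univalent, because $f$ is. Both map into $\mathbb H$, because $\Im(J_{x,\epsilon}(w))=(1+\epsilon^2/|w-x|^2)\Im(w)$ has the sign of $\Im(w)$.

	The first identity gives $\lambda(h_+)+\lambda(h_-)=1$. The second, with Proposition~\ref{P:julia}, gives $\lambda(h_+)\lambda(h_-)y^2\le\epsilon^2$ for all $y>0$. Thus one of the two functions has $\lambda=1$, and it lies in $\mathfrak R$ by Lemma~\ref{L:basic}(ii).
\end{proof}

The next lemma describes the maps from which no such factor can be removed.

\begin{lemma}\label{L:line}
	Let $\eta>0$. If $h\in\mathfrak R$ omits no value on the line $\Im(w)=\eta$, then $\Im(h(z))\le\Im(z)+\eta$ for all $z\in\mathbb H$.
\end{lemma}

\begin{proof}
	By bounded convergence, $h(z)-z=-G_\rho(z)\to0$ as $|z|\to\infty$ with $\Im(z)\ge\eta/2$. So if $\Im(w)\ge\eta$ and $|w|$ is large, Rouch\'e's theorem on the circle $|z-w|=\eta/2$ shows that $w\in h(\mathbb H)$ and $|h^{-1}(w)-w|<\eta/2$.

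	For large $R$, the boundary of $D_R=\{w\in\mathbb H_\eta:|w|<R\}$ thus lies in $h(\mathbb H)$. As $h(\mathbb H)$ is simply connected, it contains $D_R$. The harmonic function $\Im(w-h^{-1}(w))$ is less than $\eta$ on the circular part of $\partial D_R$ by the above, and on the straight part because $h^{-1}(w)\in\mathbb H$. By the maximum principle it is less than $\eta$ on $D_R$, hence on $\mathbb H_\eta$. Taking $w=h(z)$ proves the claim when $\Im(h(z))>\eta$. Otherwise the claim is trivial.
\end{proof}

\begin{theorem}\label{T:factor}
	If $f\in\mathfrak R$ and $0<t<v(f)$, then $f=g\circ h$ with $g,h\in\mathfrak R$ and $v(g)=t$.
\end{theorem}

\begin{proof}
	Fix $n\ge1$ and let $\epsilon_n=\sqrt{t/n}$. Starting from $f$, use Lemma~\ref{L:root} to split off a factor $J_{x,\epsilon_n}$ whenever the remaining univalent factor omits a point $x+2i\epsilon_n$. Stop after $n$ steps, or earlier if there is no such point. This gives $f=g_n\circ h_n$, where $h_n\in\mathfrak R$ and $g_n$ is a composition of at most $n$ maps $J_{x,\epsilon_n}$. Thus $g_n$ is univalent on $\mathbb H_{\epsilon_n}$ and $v(g_n)\le t$. According to the reason for stopping, and by Lemma~\ref{L:line},
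	\begin{equation}\label{E:alternative}
		v(h_n)=v(f)-t\qquad\text{or}\qquad\Im(h_n(i))\le1+2\epsilon_n.
	\end{equation}
	By Lemma~\ref{L:basic}(iii), along a subsequence $g_n\to g$ and $h_n\to h$, where $g,h\in\mathfrak R$ and $v(g)\le t$. Then $f=g\circ h$, so $v(h)\ge v(f)-t>0$ and $\Im(h(i))>1$. The first alternative in \eqref{E:alternative} must therefore hold for all large $n$ in the subsequence. Lemma~\ref{L:basic}(iii) now gives $v(h)\le v(f)-t$, and so $v(g)=t$.
\end{proof}

\begin{theorem}\label{T:representation}
	Each chain lies in a chordal Loewner family. A chain $\mathfrak L$ is a chordal Loewner family if and only if $v$ maps it onto $[0,\infty)$. In that case $\mathfrak L=\{f(t;\cdot)\}_{t\ge0}$, where $f(t;\cdot)$ is the unique member of variance $t$. One has $f(0;z)=z$, $f(b;\cdot)\prec f(a;\cdot)$ for $a\le b$, and
	\[
		f(t;iy)=i(y+t/y)+o(1/y),\qquad y\to\infty.
	\]
\end{theorem}

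\begin{proof}
	The first assertion is Zorn's lemma. A chain that contains every variance is maximal, since $v$ is one-to-one on chains. Conversely, let $\mathfrak L$ be maximal, so that it contains every element of $\mathfrak R$ comparable with all its members. Put $T=v(\mathfrak L)$. The identity is in $\mathfrak L$, so $0\in T$.

	We show that $T$ is closed. Let $f_n\in\mathfrak L$ with $v(f_n)\to t$, and let $M=\sup_n v(f_n)$. We may assume that $f_n\to f\in\mathfrak R$. Given $g\in\mathfrak L$, one of the relations $f_n=g\circ h_n$ and $g=f_n\circ h_n$ holds for infinitely many $n$, with $h_n\in\mathfrak R$ of bounded variance. Passing to a convergent subsequence of the $h_n$, we see that $f$ is comparable with $g$. Hence $f\in\mathfrak L$. Applying \eqref{E:lipschitz} to $f_m$ and $f_n$ and letting $m\to\infty$ gives
	\[
		y\,|f(iy)-f_n(iy)|\le(1+M/y^2)\,|t-v(f_n)|.
	\]
	As $y\to\infty$ this becomes $|v(f)-v(f_n)|\le|t-v(f_n)|$, by \eqref{E:variance}. So $t=v(f)\in T$.

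	Now suppose that some $t>0$ is not in $T$. Let $g\in\mathfrak L$ have the largest variance $a$ below $t$. If $T$ has no point above $t$, let $k(z)=\sqrt{z^2-2(t-a)}$. This is the reciprocal Cauchy transform of the centered arcsine law of variance $t-a$, and it lies in $\mathfrak R$. Otherwise let $g\circ h\in\mathfrak L$ have the smallest variance above $t$, and use Theorem~\ref{T:factor} to write $h=k\circ l$ with $k,l\in\mathfrak R$ and $v(k)=t-a$. In both cases $g\circ k$ has variance $t$ and is comparable with every member of $\mathfrak L$, a contradiction. Hence $T=[0,\infty)$. The expansion of $f(t;iy)$ restates \eqref{E:variance}.
\end{proof}

\begin{remark}
	We did not need the fact that $\prec$ is inclusion of ranges \cite[Lemma 4.1]{bauer}, but it follows quickly. Let $f,g\in\mathfrak R$ with $f(\mathbb H)\subseteq g(\mathbb H)$, and put $h=g^{-1}\circ f$. For large $y$, Rouch\'e's theorem shows that $g$ takes the value $f(iy)$ in the disk $|z-iy|<1$. So $|h(iy)-iy|<1$ and $\lambda(h)=1$, and Lemma~\ref{L:basic}(ii) gives $f\prec g$.
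\end{remark}

\section{Chordal Loewner equation}\label{S:CLE}

A family $\{\mu_t\}_{t\ge0}$ of probability measures on $\mathbb R$ is \emph{measurable} if $t\mapsto\int\varphi\,d\mu_t$ is measurable for every continuous $\varphi$ with compact support. The same then holds for all bounded continuous $\varphi$, and this is the usual measurability for the topology of weak convergence. Families that agree for almost every $t$ are identified. We write $G_t=G_{\mu_t}$, and a prime denotes $\partial/\partial z$.

By a \emph{solution} of \eqref{E:CLE} we mean a continuous function $f:[0,\infty)\times\mathbb H\to\mathbb C$ with $f(0;z)=z$ that is analytic in $z$, locally absolutely continuous in $t$, and satisfies the differential equation, for each $z$, at almost every $t$.

For a chordal Loewner family and $0\le a\le b$, define $B(a,b;\cdot)\in\mathfrak R$ by $f(b;z)=f(a;B(a,b;z))$. This map has variance $b-a$.

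\begin{theorem}\label{T:equation}
	Every chordal Loewner family solves \eqref{E:CLE} for exactly one measurable family $\{\mu_t\}_{t\ge0}$ of probability measures. Moreover, there is a single null set $N$ such that, for all $t\notin N$ and all $z\in\mathbb H$, equation \eqref{E:CLE} holds and
	\begin{equation}\label{E:generator}
		G_t(z)=\lim_{b\searrow t}\frac{z-B(t,b;z)}{b-t}.
	\end{equation}
\end{theorem}

\begin{proof}
	By \eqref{E:lipschitz}, $f(t;z)$ is locally Lipschitz in $t$, locally uniformly in $z$. Choose a null set $N\ni0$ outside which $\partial f(t;z)/\partial t$ exists for all $z$ in a countable dense subset of $\mathbb H$. The difference quotients are locally bounded analytic functions of $z$. By Vitali's theorem they converge on all of $\mathbb H$ when $t\notin N$.

	Fix $t\notin N$. As $b\searrow t$ we have $B(t,b;z)\to z$, and so
	\[
		f(b;z)-f(t;z)=\bigl(f'(t;z)+o(1)\bigr)\bigl(B(t,b;z)-z\bigr).
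	\]
	Since $f'(t;z)\neq0$, the limit in \eqref{E:generator} exists and equals $-(\partial f(t;z)/\partial t)/f'(t;z)$. By Proposition~\ref{P:maassen}(ii), each quotient in \eqref{E:generator} is the Cauchy transform of a probability measure. By Helly's selection theorem the limit is the Cauchy transform $G_t$ of a measure $\mu_t$ of mass at most one. Thus \eqref{E:CLE} holds off $N$. The formula for the limit shows that $G_t(z)$ is measurable in $t$. It is continuous in $z$, so \eqref{E:stieltjes} shows that $\int\varphi\,d\mu_t$ is measurable in $t$.

	To find the mass, integrate \eqref{E:CLE}:
	\[
		iy[iy-f(t;iy)]=\int_0^t iy\,G_s(iy)\,f'(s;iy)\,ds.
	\]
	By \eqref{E:bounds}, $|iy\,G_s(iy)|\le1$ and $|f'(s;iy)-1|\le s/y^2$. Letting $y\to\infty$ yields $t=\int_0^t\mu_s(\mathbb R)\,ds$ for all $t$, so $\mu_s(\mathbb R)=1$ for almost every $s$. Add the exceptional times to $N$, and let $\mu_t$ be the unit mass at $0$ for $t\in N$.

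	Finally, since $f'\neq0$, equation \eqref{E:CLE} determines $G_t$ on a countable dense set for almost every $t$. Hence it determines $\mu_t$ for almost every $t$.
\end{proof}

The same way of recovering the mass is used for free evolution families in \cite{schleissinger}.

\begin{theorem}\label{T:solve}
	For every measurable family $\{\mu_t\}_{t\ge0}$ of probability measures, \eqref{E:CLE} has exactly one solution. This solution is the parametric representation of a chordal Loewner family, and
	\begin{equation}\label{E:integral}
		B(a,b;z)=z-\int_a^b G_s(B(s,b;z))\,ds,\qquad 0\le a\le b.
	\end{equation}
\end{theorem}

\begin{proof}
	We first construct $B$ from \eqref{E:integral}. Fix $b$, write $y=\Im(z)$, and for $a\in[0,b]$ put $w_0(a)=z$ and $w_{n+1}(a)=z-\int_a^bG_s(w_n(s))\,ds$. By induction and \eqref{E:bounds}, $w_n(a)$ is analytic in $z$, has imaginary part at least $y$, and satisfies
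	\[
		|w_{n+1}(a)-w_n(a)|\le\frac{(b-a)^{n+1}}{(n+1)!\,y^{2n+1}}.
	\]
	The limit $B(a,b;z)$ is analytic in $z$ and solves \eqref{E:integral}, with $\Im(B(a,b;z))\ge y$ and $|B(a,b;z)-z|\le(b-a)/y$. So $B(a,b;\cdot)\in\mathfrak P$. Its variance is $b-a$, by \eqref{E:integral}, \eqref{E:mass} and bounded convergence.

	By \eqref{E:bounds} and Gronwall's inequality, two $\mathbb H$-valued solutions of $dw/ds=G_s(w)$ on a compact interval coincide if they agree at one time. Hence $B(a,b;\cdot)$ is univalent, and $B(a,c;z)=B(a,b;B(b,c;z))$ for $a\le b\le c$. The maps $f(t;\cdot)=B(0,t;\cdot)$ therefore form a chain that contains every variance. By Theorem~\ref{T:representation} it is a chordal Loewner family, and the $B(a,b;\cdot)$ are its associated maps.

	By Theorem~\ref{T:equation}, $f$ solves \eqref{E:CLE} for some measurable family $\{\nu_t\}$. From \eqref{E:integral} and \eqref{E:bounds},
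	\[
		\left|z-B(t,b;z)-\int_t^bG_s(z)\,ds\right|\le\frac{(b-t)^2}{y^3}.
	\]
	So \eqref{E:generator} and Lebesgue's differentiation theorem give $G_{\nu_t}(z)=G_t(z)$ for almost every $t$ and all $z$ in a countable dense set. Thus $\nu_t=\mu_t$ almost everywhere, and $f$ is a solution for the given family.

	Let $g$ be any solution. Fix $b$ and $z$, and put $w(s)=B(s,b;z)$. For $0\le r<s\le b$, changing first the space variable and then the time variable, we get
	\begin{multline*}
		g(s;w(s))-g(r;w(r))\\
		=\int_r^s\bigl[g'(s;w(u))\,G_u(w(u))-g'(u;w(r))\,G_u(w(r))\bigr]\,du.
	\end{multline*}
	By Cauchy's formula $g'$ is jointly continuous. Together with \eqref{E:bounds}, this shows that the integrand tends to zero uniformly as $s-r\to0$. Hence $s\mapsto g(s;w(s))$ has derivative zero everywhere on $[0,b]$, and
	\[
		g(b;z)=g(0;w(0))=B(0,b;z)=f(b;z).\qedhere
	\]
\end{proof}

\end{document}
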